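# Degree of tensor network varieties via gauge invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the degree of tensor network varieties on graphs with cycles, such as tensor rings and projected entangled pair states. For every graph and large local dimensions we give an explicit formula whose relative error per vertex is exponentially small in the product of the local dimension and the girth. For tensor rings with $N$ sites and arbitrary fixed bond and local dimensions, we show that the degree is $(\dim)!\,\theta^N$ up to a relative error exponentially small in $N$.

## 1 Introduction

Tensor networks represent a large tensor by small cores placed on the vertices of a graph. Let $\Gamma=(V,E)$ be a connected simple graph with $N$ vertices. Fix *bond dimensions* $D_e\ge2$ on the edges and *local dimensions* $d_v$ on the vertices, and put
$$W_v=\bigotimes_{e\ni v}\mathbb C^{D_e},\qquad m_v=\dim W_v,\qquad m=\max_v m_v,\qquad d=\min_v d_v .$$
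Let $\omega\in\bigotimes_vW_v$ be the product over all edges of the tensors $\sum_{i=1}^{D_e}e_i\otimes e_i$. A tuple $T$ of *cores* $T_v\in\operatorname{Hom}(W_v,\mathbb C^{d_v})$ has the contraction
$$\Phi(T)=\Big(\bigotimes_vT_v\Big)\omega .$$
The *tensor network variety* $X\subset\mathbb P(\bigotimes_v\mathbb C^{d_v})$ is the closure of the set of classes $[\Phi(T)]$. Paths give tensor trains, cycles give tensor rings, and grids give projected entangled pair states (PEPS). If $d_v\ge m_v$ for all $v$, then by [BDG23] the dimension of $X$ is
$$\delta=\sum_v(d_vm_v-1)-\sum_e(D_e^2-1).$$

Degrees have been computed for certain trees. Breiding and Santarsiero [BS24] treat subspace varieties, and Rosana and Schmidt [RS26] treat tensor trains. A combinatorial method for trains of order three is given in [HCSS26], and the volume element of tensor trains also appears in [LG25]. The recursion of [RS26] removes one end of the train at a time, which is not possible on a cycle. Moreover, in the presence of cycles the image of $\Phi$ need not be closed [LQY12]. For the triangle, $X$ consists of all degenerations of a matrix multiplication tensor, and its points are classified only in special cases [BG26]. We know of no earlier formula, exact or asymptotic, for the degree on general graphs with cycles.

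Our approach avoids describing these degenerations. The *gauge group* $G=\prod_e\mathrm{SL}(D_e)$ acts on the cores, by $g_e$ at one end of $e$ and by $g_e^{-\top}$ at the other. Let $S_n$ be the space of $G$-invariant polynomials that are homogeneous of degree $n$ in each core. The ring $S=\bigoplus_nS_n$ contains the coordinate ring $R$ of $X$, which is generated by the entries of $\Phi$. We compare $\deg X$ with
$$B=\delta!\,\lim_{n\to\infty}\frac{\dim S_n}{n^\delta}.\tag{1}$$

To state a formula for $B$, draw the cores independently and uniformly from their unit spheres, and set $P_v=T_v^*T_v$. Write $\operatorname{tr}_{v,e}$ for the partial trace from $W_v$ onto the factor of $e$. For each edge $e=uw$, with its ends ordered arbitrarily, consider the traceless Hermitian matrix
$$\Xi_e=\operatorname{tr}_{u,e}P_u-(\operatorname{tr}_{w,e}P_w)^\top .$$
Let $p$ be the joint density of $\Xi=(\Xi_e)_e$, with respect to the Lebesgue measure given by the Frobenius norm. The matrix $P_v$ has density proportional to $\det(P_v)^{d_v-m_v}$ [ZS01]. Hence $p(0)$ is an integral of a product of determinants over a spectrahedron.

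**Theorem 1 (Degree of tensor network varieties).** *There are absolute constants $C,c>0$ with the following property. If $\Gamma$ has girth $\gamma<\infty$ and $d\ge Cm^7$, then*
$$\exp\!\Big(-N\exp\big(-c\,\gamma d/m^5\big)\Big)\ \le\ \frac{\deg X}{B}\ <\ 1,$$
*and*
$$B=\frac{\delta!\;p(0)}{\prod_v(d_vm_v-1)!}\prod_e\beta(D_e),\qquad \beta(D)=\sqrt D\,(2\pi)^{D(D-1)/2}\prod_{j=1}^{D-1}j!\,.\tag{2}$$

In particular, the relative error is at most $1/N$ once $\gamma d\ge (2/c)\,m^5\log N$. For a fixed graph the error decays no faster than exponentially in $d$ (Remark 10). For trees, $\deg X=B$. With a weaker error term the integral can be removed altogether.

**Corollary 2 (Closed formula).** *Under the hypotheses of Theorem 1,*
$$\deg X=\frac{\delta!}{\prod_v(d_vm_v-1)!}\prod_{e=uw}\beta(D_e)\left[\frac{2\pi}{D_e}\Big(\frac1{d_um_u}+\frac1{d_wm_w}\Big)\right]^{-\frac{D_e^2-1}{2}}\cdot\exp\big(O(N/\sqrt d)\big),$$
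*where the implied constant depends only on $m$.*

**Example.** Consider PEPS on a square torus with $N\ge9$ sites, bond dimension $D$ and local dimension $d$. Then $\delta=N(dD^4-2D^2+1)$ and, uniformly in $N$,
$$\Big(\frac{\deg X}{\delta!}\Big)^{1/N}=\frac{\beta(D)^2}{(dD^4-1)!}\Big(\frac{dD^5}{4\pi}\Big)^{D^2-1}\big(1+O_D(d^{-1/2})\big).$$

Tensor rings are the matrix product states with periodic boundary conditions. Here the case of physical interest is a long ring with small local dimension, and we can drop the lower bound on $d$.

**Theorem 3 (Degree of tensor rings).** *Fix $D,d\ge2$. Let $X$ be the variety of the $N$-cycle with all bond dimensions $D$ and all local dimensions $d$. There are $\theta,c>0$, depending only on $D$ and $d$, such that as $N\to\infty$*
$$\deg X=\big(N(d-1)D^2\big)!\;\theta^N\,\big(1+O(\exp(-cN))\big).$$
*Explicitly, $\theta=\lim_n n^{-(d-1)D^2}\|M_n\|_{\rm op}$. The matrix $M_n$ is indexed by the partitions of $n$ with at most $D$ rows, and*
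$$M_n(\lambda,\mu)=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\chi^\lambda(\sigma)\chi^\mu(\sigma)\,d^{\,\#\mathrm{cycles}(\sigma)}.\tag{3}$$

The same character sum occurs in the Schur–Weingarten coefficients of [RS26]. Since $\operatorname{vol}(X)=\pi^\delta\deg X/\delta!$, our results also give the Fubini–Study volumes of these families of states. They do not give an exact degree on graphs with cycles. Small local dimensions on general graphs remain open, and we have not optimized the exponent $7$.

Section 2 reduces lower bounds for the degree to finding invariants that are integral over $R$. Section 3 contains the main step: invariants of nearly rectangular type are integral, with a threshold that does not depend on $N$. In Section 4 we count invariants by type. Section 5 proves Theorem 1 and Corollary 2, and Section 6 proves Theorem 3.

## 2 Preliminaries

We write $\|\cdot\|$ for Euclidean and Frobenius norms and $K=\prod_e\mathrm{SU}(D_e)$. The maximal vertex degree $\Delta$ satisfies $\Delta\le\log_2m$. For $Z\subset V$, let $\Phi_Z(T)$ be the contraction of the cores in $Z$ along the edges inside $Z$, with all other indices left open. We set $\Phi_\emptyset=1$.

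**2.1 Types.** Polynomials of degree $n$ in each core are linear forms on
$$\mathcal H_n=\bigotimes_v\operatorname{Sym}^n\operatorname{Hom}(W_v,\mathbb C^{d_v}),$$
evaluated at $T^{\otimes n}:=\bigotimes_vT_v^{\otimes n}$. By Cauchy's formula, the factor at $v$ is the orthogonal sum of the spaces $\operatorname{Hom}(\mathbb S_\lambda W_v,\mathbb S_\lambda\mathbb C^{d_v})$, where $\lambda\vdash n$ has at most $m_v$ rows. We call $\lambda$ the *type* at $v$. The gauge group preserves types, so $S_n$ decomposes by type as well.

We use the theorem of Keyl and Werner [KW01, CM06] in the following form. Fix $\tau>0$ and let $\|T_v\|=1$. Project $T_v^{\otimes n}$ to the types $\lambda$ for which $\lambda/n$ has distance at least $\tau$ from the ordered spectrum of $T_v^*T_v$. The norm of this projection is exponentially small in $n$, uniformly in $T_v$.

**2.2 Gauge invariants.** The first lemma is standard; compare [DK09].

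**Lemma 4.** *Let $Z$ induce a forest. Let $f$ have degree $n$ in each core and be invariant under $\mathrm{SL}(D_e)$ for all edges $e$ inside $Z$. Then $f$ is a polynomial in the tensors $\Phi_L(T)$, for the components $L$ of $Z$, and in the cores outside $Z$. It has degree $n$ in each of these arguments.*

*Proof.* Take an edge $e$ inside $Z$. The degrees at its two ends agree, so $f$ is $\mathrm{GL}(D_e)$-invariant. By the first fundamental theorem, $f$ is a polynomial in the contraction of the two cores along $e$ and in the other cores. The remaining gauge groups are reductive, so this polynomial can be chosen invariant under them. Now repeat with the next edge. ∎

For a tree this gives $S=R$. In general we use the fundamental theorem of injective tensor networks [MGP+18]. It says that on a simple graph, two tuples of injective cores with the same contraction differ by an element of $G$ and by scalars with product one. If $d_v\ge m_v$ for all $v$, every element of $S$ is therefore constant on the fibers of $\Phi$ in a dense open set. Hence
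$$\dim X=\delta\quad\text{and}\quad S\subset\operatorname{Frac}R.\tag{4}$$

**2.3 Integral elements and the degree.**

**Lemma 5.** *Assume (4). Then the limit (1) exists and $\deg X\le B$, with strict inequality if $\Gamma$ has a cycle. If $I_n\subset S_n$ are subspaces consisting of elements integral over $R$, then*
$$\frac{\deg X}{B}\ge\limsup_n\frac{\dim I_n}{\dim S_n}.$$

*Proof.* The ring $S$ is a finitely generated domain of dimension $\delta+1$. Its Hilbert function is eventually a quasi-polynomial, and it is nondecreasing because $S_1\neq0$. So its leading coefficient is constant and the limit exists. The inclusion $R\subset S$ gives $\deg X\le B$.

The normalization $\overline R$ is a finite graded $R$-module of rank one. Thus $\dim\overline R_n\sim\deg X\cdot n^\delta/\delta!$. Since $I_n\subset\overline R_n$, the last assertion follows.

Now choose a cycle. On the two cycle indices of each of its cores put the matrix $\operatorname{diag}(1,1,0,\dots)$, except for one core, which gets $\operatorname{diag}(1,-1,0,\dots)$. On all other indices of all cores put the first basis vector. Then $\Phi(T)=0$. Take two copies of $\Gamma$ and cross the two copies of one cycle edge. Contracting this graph, with all local indices equal to $1$, gives an element of $S_2$ with value $2$ at $T$.

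So the linear systems $R_k$ have a base point on $\operatorname{Proj}S$. For suitable $k$, the space $S_k$ embeds $\operatorname{Proj}S$ with degree $k^\delta B$. The common zeros of $\delta$ general elements of $R_k$ include $k^\delta\deg X$ isolated points off the base locus and at least one further component. The degrees of all components sum to at most $k^\delta B$ by the refined Bézout theorem [Ful98, §12.3]. Hence $\deg X<B$. ∎

## 3 Metric properties of the contraction map

We will prove integrality by bounding invariants in terms of $\|\Phi(T)\|$. This requires a good choice of gauge. Fixing the gauge by minimization goes back to Kempf and Ness and was developed for tensor networks in [AMN+22]. We minimize a different function, and then modify the minimizer near a sparse set of vertices.

From now on $\Gamma$ has a cycle, so $\Delta\geq2$. Put
$$\varepsilon=\frac1{2m\Delta^4}.$$
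A *handle* of $Z\subset V$ is a path with two, three or four edges whose ends lie in $Z$ and whose inner vertices do not. We call $Z$ *separated* if it is empty, or if $\gamma\ge5$ and $Z$ induces a forest and has no handle.

**Proposition 6.** *Let $Z$ be separated, and suppose $\det(T_v^*T_v)=1$ for all $v\notin Z$. Then some $T'$ in the gauge orbit of $T$ satisfies*
$$\|\Phi_Z(T')\|\prod_{v\notin Z}\|T'_v\|_{\rm op}^{\,\varepsilon}\ \le\ m^{N/2}\,\|\Phi(T)\|.$$

*Proof.* For $v\notin Z$ let $H_v=\log(T_v^*T_v)$, which is traceless in every gauge. Let $\alpha_v=\|H_v\|$, and let $h_v=2\log\|T_v\|_{\rm op}$ be the largest eigenvalue of $H_v$. Since $H_v$ is traceless,
$$\alpha_v/m\le h_v\le\alpha_v.\tag{5}$$
We use two facts about changing the gauge on a single edge $e\ni v$.

(a) The function $\alpha_v$ attains its minimum over $\mathrm{SL}(D_e)$, and $\operatorname{tr}_{v,e}H_v=0$ at a minimum. Indeed, $\alpha_v$ is proper. For traceless Hermitian $Y$, the derivative of $\alpha_v^2$ along $T_v\exp(tY\otimes I)$ at $t=0$ is $4\operatorname{tr}(Y\operatorname{tr}_{v,e}H_v)$.

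(b) Some gauge makes $\operatorname{tr}_{v,e}(T_v^*T_v)$ scalar, because this matrix is positive definite and transforms by congruence.

**Step 1: a minimal gauge and a sparse set.** Replace $T$ by a point of its orbit that minimizes $\sum_{v\notin Z}\alpha_v^2$. Such a point exists, since the sum is proper in the gauge variables on which it depends.

Color $V\setminus Z$ greedily with $\Delta^4+1$ colors so that vertices of the same color have distance at least $5$ in $\Gamma$. Choose a color class $A$ with
$$\sum_{v\notin Z}\alpha_v\le(\Delta^4+1)\sum_{a\in A}\alpha_a.\tag{6}$$
If $a\in A$ has distance $2$ from $Z$, let $L_a$ consist of $a$ and the middle vertex of a shortest path to $Z$. Otherwise let $L_a=\{a\}$. Let $\partial L_a$ be the set of neighbors of $L_a$ outside $Z\cup L_a$. The set $L_a\cup\partial L_a$ lies within distance $2$ of $a$, so these sets are pairwise disjoint. Put $U=Z\cup\bigcup_aL_a$.

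At most one edge joins $L_a$ to $Z$, since two would give a handle. Also, *every vertex outside $U$ has at most one neighbor in $U$.* Two neighbors in $Z$ would give a handle. Two neighbors in $U\setminus Z$ would lie in the same $L_a$ and give a triangle, with $Z\ne\emptyset$. One neighbor in $Z$ and one in $L_a$ would force $L_a$ to be joined to $Z$. This would give a handle or a cycle of length at most $4$.

**Step 2: local changes of gauge.** Do the following for each $a\in A$. First, for each $w\in\partial L_a$, minimize $\alpha_w$ over the gauge on the unique edge from $w$ to $L_a$. Second, if $L_a$ is joined to $Z$, walk from $a$ through $L_a$ to $Z$. At each vertex of $L_a$ apply (b) to the edge by which the walk leaves it.

These changes affect only the cores in $Z\cup L_a\cup\partial L_a$. Call the final result $T'$, and mark its data by primes. For $w\notin U$ we have $\alpha'_w\le\alpha_w$, and
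$$\operatorname{tr}_{w,e}H'_w=0\quad\text{if $e$ joins $w$ to $U$.}\tag{7}$$
For $w\in\partial L_a$ this is (a). If $w$ is a neighbor of $Z$, its core is unchanged, and (7) follows from (a) and the minimality in Step 1.

The changes belonging to a single $a$ cannot decrease the sum minimized in Step 1, and they do not increase its terms on $\partial L_a$. Therefore $\sum_{v\in L_a}(\alpha'_v)^2\ge\alpha_a^2$. By (5), $\sum_{v\in L_a}h'_v\ge\alpha_a/m$. With $h=\sum_{v\in U\setminus Z}h'_v$, inequalities (5) and (6) give
$$\sum_{v\notin Z}h'_v\le h+\sum_{w\notin U}\alpha_w\le\big(1+m(\Delta^4+1)\big)h\le h/\varepsilon.\tag{8}$$

**Step 3: the norm of the contraction.** Let $\Omega$ be obtained from $\omega$ by applying the cores $T'_v$ with $v\in U$. It is the tensor product of $\Phi_U(T')$ with the tensors of the edges not meeting $U$. If $\Omega\neq0$, let $\sigma_w$ be its normalized reduced density matrix on $W_w$. Jensen's inequality gives
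$$\|\Phi(T)\|^2=\Big\langle\Omega,\exp\Big(\sum_{w\notin U}H'_w\Big)\Omega\Big\rangle\ge\|\Omega\|^2\exp\Big(\sum_{w\notin U}\operatorname{tr}(\sigma_wH'_w)\Big).$$
The matrix $\sigma_w$ acts as a scalar on all factors of $W_w$, except possibly the one whose edge leads to $U$. By (7) and $\operatorname{tr}H_w'=0$, the exponent vanishes. So $\|\Phi(T)\|\ge\|\Phi_U(T')\|$, which also holds if $\Omega=0$.

Now remove the vertices of each $L_a$ from $U$, beginning with $a$. When $v$ is removed, it is either isolated or a leaf whose edge $e$ satisfies (b). The squared norm of the contraction is accordingly divided by $\|T'_v\|^2$ or by $\|T'_v\|^2/D_e$. Both numbers are at least $\exp(h'_v)/m$. Hence
$$\|\Phi_U(T')\|^2\ge m^{-N}\exp(h)\,\|\Phi_Z(T')\|^2,$$
and (8) finishes the proof. ∎

We call a type $\lambda\vdash n$ at $v$ *balanced* if $\lambda_{m_v}\ge(1-\varepsilon)n/m_v$.

**Theorem 7 (Integrality).** *Let $Z$ be separated. Every $f\in S_n$ that has a balanced type at each vertex outside $Z$ is integral over $R$.*

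*Proof.* We may assume $f\ne0$ and $n>0$, so that $d_v\ge m_v$ for $v\notin Z$. Write $f$ as in Lemma 4. By projecting, we may assume that the new polynomial has the same types outside $Z$.

A polynomial of type $\lambda$ in $T_v$ is a linear function of $\mathbb S_\lambda(T_v)$. This map has operator norm $\prod_is_i^{\lambda_i}$, where $s_1\ge s_2\ge\cdots$ are the singular values of $T_v$. If $\prod_is_i=1$ and $\lambda$ is balanced, then
$$\prod_is_i^{\lambda_i}=\prod_is_i^{\lambda_i-\lambda_{m_v}}\le s_1^{\varepsilon n}.$$
For $T$ and $T'$ as in Proposition 6 we obtain
$$|f(T)|=|f(T')|\le C_f\,\|\Phi_Z(T')\|^n\prod_{v\notin Z}\|T'_v\|_{\rm op}^{\varepsilon n}\le C'_f\,\|\Phi(T)\|^n .$$
By homogeneity and continuity, the outer inequality holds for every $T$.

It then holds on the Euclidean closure of the image of $(\Phi,f)$. This is also the Zariski closure, that is, the affine variety with coordinate ring $R[f]$. So $f$ vanishes there wherever all elements of $R_1$ do. By the Nullstellensatz and the graded Nakayama lemma, $R[f]$ is finite over $R$. ∎

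Bürgisser and Ikenmeyer [BI17] show that for tensors such as matrix multiplication, inverting one invariant of rectangular type turns the coordinate ring of the orbit closure into that of the orbit. Theorem 7 is a quantitative statement in the same direction. For us it is essential that $\varepsilon$ does not depend on $N$ and that the types on $Z$ are arbitrary.

## 4 Asymptotic count of invariants

Let $\nu$ be the law of $P=(P_v)_v$ conditioned on $\Xi=0$. It lives on the tuples of density matrices with $\Xi(P)=0$, and its density there is proportional to $\prod_v\det(P_v)^{d_v-m_v}$. The next proposition is an instance of the relation between multiplicities and moment maps [Hec82, CDKW14]. We give a direct proof, which also yields the constant in (2).

**Proposition 8.** *Suppose $d_v-m_v>\Delta m^2$ for all $v$. Then (2) holds. Let $\mathcal A$ be an open set of tuples of density matrices, defined by a condition on their spectra. Let $S_n(\mathcal A)\subset S_n$ be the sum of the types $(\lambda^v)_v$ for which $(\lambda^v/n)_v$ satisfies this condition. Then*
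$$\liminf_n\frac{\dim S_n(\mathcal A)}{\dim S_n}\ge\nu(\mathcal A).$$

*Proof.* By Schur's lemma, every orthogonal projector $Q$ on $\mathcal H_n$ satisfies
$$\operatorname{rank}Q=\dim\mathcal H_n\cdot\mathbb E\,\|QT^{\otimes n}\|^2,\qquad\text{where}\quad\dim\mathcal H_n\sim\prod_v\frac{n^{d_vm_v-1}}{(d_vm_v-1)!}.\tag{9}$$
Let $\Pi$ be the projector onto the $K$-invariants, which has rank $\dim S_n$. Write $k_v$ for the action of $k\in K$ on $W_v$. Then
$$J_n(P):=\|\Pi T^{\otimes n}\|^2=\int_K\prod_v\operatorname{tr}(P_vk_v)^n\,dk .$$
We claim that for every continuous function $\varphi$,
$$n^{\dim K}\,\mathbb E[\varphi J_n]\ \longrightarrow\ p(0)\prod_e\beta(D_e)\int\varphi\,d\nu.\tag{10}$$
Since $J_n\ge0$, it suffices by the Stone–Weierstrass theorem to treat products $\varphi=\prod_v\varphi_v(P_v)$ of polynomials.

Put $r=\Delta m^2$. Extended by zero, the density of $P_v$ is a compactly supported $C^r$ function on the Hermitian matrices of trace one. Let $s$ be the distance of $k_v$ from the scalar matrices. There is a traceless Hermitian $Y$ of norm one with $|\operatorname{tr}(Yk_v)|\ge s/2$. Integrating by parts $r$ times in the direction $Y$, and using $|\operatorname{tr}(P_vk_v)|\le1$, we get
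$$\mathbb E\big[\varphi_v(P_v)\operatorname{tr}(P_vk_v)^n\big]=O\big((1+ns)^{-r}\big).$$
For $e\ni v$ we have
$$s^2=m_v\big(1-|\operatorname{tr}k_v/m_v|^2\big)\ge1-|\operatorname{tr}k_e/D_e|^2 .$$
So $s$ is at least a constant times the distance of $k_e$ from the identity in $\mathrm{PU}(D_e)$.

The integrand of $J_n$ descends to $\prod_e\mathrm{PU}(D_e)$. Substitute $k_e=\exp(iY_e/n)$, with $Y_e$ traceless Hermitian and $\|Y_e\|/n$ equal to the distance from the identity. After taking the expectation, the integrand is bounded by a constant times $\prod_e(1+\|Y_e\|)^{-2r/\Delta}$, which is integrable. The product $\prod_v\operatorname{tr}(P_vk_v)^n$ tends to $\exp(i\sum_e\operatorname{tr}Y_e\Xi_e)$. By dominated convergence and Fourier inversion, the left side of (10) tends to
$$\frac{\int\mathbb E\big[\varphi\exp(i\sum_e\operatorname{tr}Y_e\Xi_e)\big]\,dY}{\prod_e\operatorname{vol}\mathrm{PU}(D_e)}=p(0)\int\varphi\,d\nu\ \prod_e\frac{(2\pi)^{D_e^2-1}}{\operatorname{vol}\mathrm{PU}(D_e)} .$$
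In the Frobenius metric, $\operatorname{vol}\mathrm U(D)=(2\pi)^{D(D+1)/2}/\prod_{j<D}j!$, and the center has length $2\pi\sqrt D$. This proves (10). The case $\varphi=1$, together with (9), gives (2).

Let $Q$ be the projector onto the types in $\mathcal A$. It commutes with $\Pi$, so
$$\|Q\Pi T^{\otimes n}\|^2\ge J_n(P)-\|(1-Q)T^{\otimes n}\|^2.$$
Take $0\le\varphi\le1$ with compact support in $\mathcal A$. On this support the last term is exponentially small, by the theorem of Keyl and Werner. By (9) and (10), the lower limit in the statement is at least $\int\varphi\,d\nu$. Taking the supremum over $\varphi$ completes the proof. ∎

## 5 Estimating the degree

**5.1 Concentration.** We use the coordinates $Y_v=m_vP_v-I$, in which $\Xi$ is linear, and put $\kappa_v=d_v-m_v$. The group $K$ acts on the tuples $Y$ by conjugation.

**Lemma 9.** *Consider a $K$-invariant probability measure on a convex subset of a linear space of tuples $Y$ of traceless Hermitian matrices. Suppose its density is $\exp(-\Psi)$, where $\Psi-\sum_v\kappa_v\|Y_v\|^2/(2m^2)$ is convex. Then for every $L\subset V$,*
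$$\mathbb E\exp\Big(\sum_{v\in L}\frac{\kappa_v\|Y_v\|^2}{4m^2}\Big)\le2^{m^2|L|/2}.$$

*Proof.* Each $W_v$ is an irreducible representation of $K$, so $\mathbb E\,Y_v=0$. Put $\xi=(\sqrt{\kappa_v}\,Y_v/m)_{v\in L}$. The Brascamp–Lieb inequality [BL76] bounds the variance of $\langle z,\xi\rangle$ by $\|z\|^2$. It does so also after any exponential tilt by a linear function. Integrating twice gives $\mathbb E\exp\langle z,\xi\rangle\le\exp(\|z\|^2/2)$. Now average over a centered Gaussian vector $z$ with covariance $I/2$, in dimension at most $m^2|L|$. ∎

The Hessian of $-\log\det(I+Y_v)$ is at least $m^{-2}$ on the set $0<I+Y_v\le mI$. So Lemma 9 applies to $\nu$. It continues to apply after conditioning on a convex $K$-invariant set of positive measure.

**5.2 Proof of Theorem 1.** Formula (2) is Proposition 8, and the upper bound is Lemma 5. For the lower bound put $k=\max(1,\gamma-3)\ge\gamma/4$. Let $\mathcal A$ be the open set defined by
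$$\sum_{v\in L}\|Y_v\|^2<\frac{\varepsilon^2|L|}4\qquad\text{for every connected }L\subset V\text{ with }|L|\ge k.\tag{11}$$

We first show that $S_n(\mathcal A)$ is integral over $R$. Fix a tuple of types in $\mathcal A$, and let $Z_0$ be the set of vertices where the type is not balanced. Each vertex of $Z_0$ contributes more than $\varepsilon^2$ to (11). By Theorem 7, it suffices to find a separated set $Z\supset Z_0$. If $\gamma\le4$, then $k=1$ and $Z_0=\emptyset$.

If $\gamma\ge5$, start from $Z=Z_0$ and repeatedly add the inner vertices of a handle. We claim that at all times every component $L$ of $Z$ satisfies
$$|L|\le4|L\cap Z_0|-3 .$$
This is true at the start. Whenever it holds, (11) forces $|L|\le\gamma-4$. A handle with both ends in $L$ would then close a cycle of length less than $\gamma$. So each step merges at least two components and adds at most three vertices, which preserves the claim. The final $Z$ has no handle, and its components are too small to contain a cycle. It is therefore separated.

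Lemma 5 and Proposition 8 now give $\deg X/B\ge\nu(\mathcal A)$. Each condition in (11) is convex and $K$-invariant, so we may impose the conditions one at a time. We have $\kappa_v\ge d/2$. By Lemma 9, the conditional probability that the condition for $L$ fails is at most
$$q_L=\big(2^{m^2/2}\exp(-2x)\big)^{|L|},\qquad x=\frac{d\varepsilon^2}{64m^2}.$$
Since $\Delta\le\log_2m$, we have $x\ge c_0d/m^5$ for an absolute constant $c_0>0$. If $d\ge Cm^7$ with $C$ large, then $3\Delta\,2^{m^2/2}\exp(-x)\le1/4$. There are at most $N(3\Delta)^j$ connected sets of size $j$. Hence every $q_L$ is at most $1/4$, and $\sum_Lq_L\le\frac N3\exp(-kx)$. We conclude that
$$\nu(\mathcal A)\ge\prod_L(1-q_L)\ge\exp\big(-N\exp(-kx)\big).$$
This proves the theorem with $c=c_0/4$. ∎

**5.3 Proof of Corollary 2.** Let $\mathcal N$ be either the space of all tuples $Y$ or the kernel of $\Xi$. On $\mathcal N$ we compare the integrals of
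$$\prod_v\det(I+Y_v)^{\kappa_v}\,\mathbf 1_{I+Y_v\ge0}\qquad\text{and}\qquad\prod_v\exp(-\kappa_v\|Y_v\|^2/2).$$
Impose the conditions $\|Y_v\|\le1/2$ one at a time. By Lemma 9, this changes the logarithm of either integral by $O(N\exp(-d/(32m^2)))$.

On the restricted domain put $\rho(Y)=-\log\det(I+Y)-\|Y\|^2/2$, which is $O(\|Y\|^3)$. Interpolate by the densities
$$\exp\Big(-\sum_v\kappa_v\big(\|Y_v\|^2/2+t\rho(Y_v)\big)\Big),\qquad0\le t\le1.$$
Lemma 9 applies to each of them and gives $\mathbb E_t\|Y_v\|^3=O(\kappa_v^{-3/2})$. The logarithm of the integral has derivative $-\sum_v\kappa_v\mathbb E_t\,\rho(Y_v)=O(N/\sqrt d)$.

Up to a fixed Jacobian, $p(0)$ is the quotient of the integrals over the two spaces $\mathcal N$. So, up to a factor $\exp(O(N/\sqrt d))$, it equals the density of $\Xi$ at $0$ under the Gaussian law. Under that law the $\Xi_e$ are independent, since traceless matrices acting on different factors of $W_v$ are orthogonal. For $e=uw$, the coordinates of $\Xi_e$ are independent with variance
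$$\frac1{D_e}\Big(\frac1{\kappa_um_u}+\frac1{\kappa_wm_w}\Big).$$
Replacing $\kappa_v$ by $d_v$ costs a factor $\exp(O(N/d))$. Theorem 1 now gives the formula. ∎

**Remark 10.** Fix $\Gamma$ and the bond dimensions, and let all local dimensions equal $d$. Then $1-\deg X/B\ge\exp(-O(d))$, so the error in Theorem 1 has the right order in $d$.

To see this, note that the multiplicities of $\bigotimes_v\mathbb S_{\lambda^v}(\mathbb C^d)^*$ in $R_n$ and in $S_n$ do not depend on $d\ge m$. Fix $d_0\ge Cm^7$, and let $3\eta>0$ be the value of $1-\deg X/B$ at $d_0$. By Proposition 8 there is $\tau>0$ such that, for large $n$, the types with all $\lambda^v_{m_v}>\tau n$ contribute at least $\eta\dim S_n$ to $\dim(S_n/R_n)$. Passing from $d_0$ to $d$ multiplies the dimension of a type at $v$ by
$$\prod_{i\le m_v}\ \prod_{d_0<j\le d}\frac{\lambda_i+j-i}{j-i}.$$
For the types just chosen, each factor is at least $\tau$ times its value for any other type. Hence $1-\deg X/B\ge\eta\,\tau^{Nm(d-d_0)}$.

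## 6 Tensor rings

For small $d$ no type is balanced. We therefore merge sites into blocks and apply Theorem 7 to the ring of blocks, where four consecutive balanced blocks suffice. In this section constants depend only on $D$ and $d$, and $n$ is large.

**6.1 Blocks and transfer operators.** Let $\Lambda_n$ be the set of partitions of $n$ with at most $D$ rows. By Schur–Weyl duality, the number $M_n(\lambda,\mu)$ in (3) is the multiplicity of $\mathbb S_\lambda\mathbb C^D\otimes\mathbb S_\mu\mathbb C^D$ in $\operatorname{Sym}^n(\mathbb C^D\otimes\mathbb C^d\otimes\mathbb C^D)$. Thus $M_n$ has nonnegative entries and
$$\dim S_n=\operatorname{tr}M_n^N.$$
Formula (3) also shows that $M_n$ is positive semidefinite.

A *block* consists of $\ell=2\lceil\log_2D\rceil$ consecutive sites. Its contractions are linear maps $y:\mathbb C^D\otimes\mathbb C^D\to(\mathbb C^d)^{\otimes\ell}$. They form a tensor train variety $\mathcal Y$, which by [BDG23, RS26] has dimension
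$$b=\ell(d-1)D^2+D^2-1.$$

This variety contains an isometry $y_0$. To build it, let the $r$-th core of each half of the block, for the local index $s$, be the diagonal projector onto the indices whose $r$-th binary digit is $s$. Insert the all-ones matrix between the two halves. Then $y_0$ maps $e_i\otimes e_j$ to the basis vector given by the binary digits of $i$ and $j$.

It follows that a general contraction of at least $\ell$ consecutive sites is injective. For $N\ge3\ell$, cut the ring into three arcs of length at least $\ell$. Lemma 4 and the fundamental theorem for the triangle give $S\subset\operatorname{Frac}R$. They also show that $\dim X$ is the sum of the dimensions of the three arc varieties minus $3(D^2-1)$. This is $N(d-1)D^2=\delta$, so (4) holds.

Let $\mathcal F_n$ be the span of the tensors $y^{\otimes n}$ with $y\in\mathcal Y$. Its dimension is of order $n^b$. By Lemma 4, the pair $(\lambda,\mu)$ occurs in $\mathcal F_n$ with multiplicity $M_n^\ell(\lambda,\mu)$.

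Let $Q$ be the projector onto the balanced types of a block, taken with $m=D^2$ and $\Delta=2$. The compression of $Q$ to $\mathcal F_n$ commutes with $\mathrm U(D)\times\mathrm U(D)$. Let $M_n^+(\lambda,\mu)$ be its trace on the multiplicity space of $(\lambda,\mu)$. Put
$$A=n^{-\ell(d-1)D^2}M_n^\ell,\qquad A_+=n^{-\ell(d-1)D^2}M_n^+ .$$
Entrywise, $0\le A_+\le A$. Reversing the block shows that $A_+$ is symmetric. We regard both matrices as operators on $L^2(\Lambda_n)$ with the uniform probability measure. The kernel of $A$ is then $|\Lambda_n|A(\lambda,\mu)$, where $|\Lambda_n|$ is of order $n^{D-1}$.

**Lemma 11.** *The following bounds hold uniformly for large $n$.*

1. *The kernel of $A$ is bounded.*
2. *For all $c_1,C_1>0$ there is $c_2>0$ such that $\langle x,Ay\rangle\ge c_2$ whenever $0\le x,y\le C_1$ have means at least $c_1$.*
3. *$\langle\mathbf 1,A_+\mathbf 1\rangle\ge c$.*

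*Proof.* We use the semigroup of highest weights, as in [Oko96]. Every entry of $M_n^\ell$ is positive, because $y_0^{\otimes n}$ is injective. Multiplication by a highest weight vector is injective on the coordinate ring of $\mathcal Y$. Therefore
$$M^\ell_{n+n'}(\lambda+\lambda',\mu+\mu')\ge M_n^\ell(\lambda,\mu)\qquad\text{for all }\lambda',\mu'\in\Lambda_{n'}.\tag{12}$$
Let $s_\lambda=\dim\mathbb S_\lambda\mathbb C^D$. By Weyl's formula, $s_{\lambda+\lambda'}\ge s_{\lambda'}$ and $s_\lambda=O(n^{D(D-1)/2})$. Moreover $\sum_\lambda s_\lambda$ is of order $n^{(D-1)(D+2)/2}$. Put
$$a=b-(D-1)(D+2)=\ell(d-1)D^2-(D-1).$$
The kernel of $A$ is $n^{-a}M_n^\ell$, up to a factor bounded above and below.

Multiply (12), with $n'=n$, by $s_{\lambda'}s_{\mu'}$ and sum over $\lambda',\mu'$. This gives $M_n^\ell(\lambda,\mu)\,(\sum s_{\lambda'})^2\le\dim\mathcal F_{2n}$, which proves (1).

Since $\dim\mathcal F_n=\sum s_\lambda s_\mu M_n^\ell(\lambda,\mu)$, the largest entry of $M_n^\ell$ is at least $cn^a$. Suppose that all differences $\lambda_i-\lambda_{i+1}$ and $\mu_i-\mu_{i+1}$, for $1\le i\le D$, are at least $\tau n$. Subtracting any element of $\Lambda_{\lfloor\tau n\rfloor}$ from $\lambda$ or $\mu$ then leaves a partition. So (12) gives $M_n^\ell(\lambda,\mu)\ge c\lfloor\tau n\rfloor^a$. Such partitions form a fraction $1-O(\tau)$ of $\Lambda_n$, and (2) follows by taking $\tau$ small.

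For (3), choose a small closed coordinate ball $\mathcal O$ in the smooth locus of $\mathcal Y$. Take it so close to $y_0$ that $y^*y\ge(1-\varepsilon/2)D^{-2}I$ for its unit representatives $y$. Consider the operator
$$\Sigma=\int_{\mathcal O}y^{\otimes n}(y^{\otimes n})^*\,d\mathrm{vol}(y).$$
Its range lies in $\mathcal F_n$. It has the same operator norm as the Gram kernel $\langle y,y'\rangle^n$ on $\mathcal O$. We have $|\langle y,y'\rangle|\le\exp(-\operatorname{dist}(y,y')^2/2)$, and $\mathcal O$ has real dimension $2b$. So this norm is $O(n^{-b})$ by Schur's test.

By Keyl and Werner, $\operatorname{tr}(Q\Sigma)\to\operatorname{vol}\mathcal O$. Hence the trace of the compression of $Q$, which is $\sum s_\lambda s_\mu M_n^+(\lambda,\mu)$, is at least $cn^b$. It follows that $\sum M_n^+(\lambda,\mu)\ge cn^{b-D(D-1)}$, and this is (3). ∎

By Lemma 11, $\|A\|_{\rm op}$ is bounded above and below, and $\operatorname{tr}A^2$ is bounded. Also $A$ maps unit vectors to uniformly bounded functions.

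**Lemma 12.** *Let $A_-=A^6-AA_+^4A$. Then $\|A_-\|_{\rm op}\le(1-c)\|A\|_{\rm op}^6$. Moreover, the second largest eigenvalue of $A$, counted with multiplicity, is at most $(1-c)\|A\|_{\rm op}$.*

*Proof.* The matrix $A_-$ is symmetric, and $0\le A_-\le A^6$ entrywise. Let $x\ge0$ be a unit eigenvector for the eigenvalue $\|A_-\|_{\rm op}$, which we may assume to be at least $\|A\|_{\rm op}^6/2$. Then $x$ is bounded, so its mean is bounded below. The function $z=A_+^2\mathbf 1$ is bounded, and its mean is $\|A_+\mathbf 1\|^2\ge c$ by Lemma 11(3). By Lemma 11(2),
$$\langle x,AA_+^4Ax\rangle=\|A_+^2Ax\|^2\ge\langle z,Ax\rangle^2\ge c.$$
This proves the first assertion.

Now let $x\ge0$ be a unit eigenvector of $A$ for $\|A\|_{\rm op}$. Let $y\perp x$ be a real unit eigenvector with eigenvalue at least $\|A\|_{\rm op}/2$. Both are bounded, so $\langle x,|y|\rangle=\langle x,A|y|\rangle/\|A\|_{\rm op}\ge c$. The positive and negative parts of $y$ satisfy $\langle x,y_\pm\rangle=\langle x,|y|\rangle/2$. Their means are thus bounded below, and
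$$\langle y,Ay\rangle=\langle|y|,A|y|\rangle-4\langle y_+,Ay_-\rangle\le\|A\|_{\rm op}-c.\qquad∎$$

**6.2 Proof of Theorem 3.** Write $N=6\ell q+r$ with $1\le r\le6\ell$ and $q\geq2$. Merge the sites into $6q$ blocks and one remaining arc. This gives a ring $\Gamma'$ with $6q+1$ vertices. Divide the blocks into $q$ windows of six consecutive blocks. Let $\mathbf Q$ be the projector onto those types of $\Gamma'$ for which, in some window, the four middle blocks are balanced.

The complement of four consecutive vertices is separated in $\Gamma'$. By Theorem 7, the invariants of $\Gamma'$ with these types are integral over the coordinate ring for $\Gamma'$. Substituting the contractions of the blocks and of the arc turns them into a space $I_n\subset S_n$ of elements integral over $R$.

Consider the tensor product of $6q$ copies of $\mathcal F_n$ and of the analogous space for the arc. Let $\Pi$ be the orthogonal projector onto its gauge invariant vectors, which form the dual of $S_n$. Then
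$$\dim I_n=\operatorname{rank}(\mathbf Q\Pi)\ge\operatorname{tr}(\mathbf Q\Pi).$$
The projector $1-\mathbf Q$ is the tensor product over the windows of $1-1\otimes Q^{\otimes4}\otimes1$. Decomposing the range of $\Pi$ by the partitions on the edges of $\Gamma'$ gives
$$\operatorname{tr}\big((1-\mathbf Q)\Pi\big)=n^{6\ell q(d-1)D^2}\operatorname{tr}\big(A_-^qM_n^r\big).$$
On the other hand, $\dim S_n\ge\|M_n\|_{\rm op}^N$. By Lemma 12,
$$1-\frac{\dim I_n}{\dim S_n}\le\frac{\operatorname{tr}(A_-^2)\,\|A_-\|_{\rm op}^{q-2}}{\|A\|_{\rm op}^{6q}}=O(\exp(-cN)).$$
Lemma 5 yields $\deg X=B\,(1+O(\exp(-cN)))$.

Finally, put $\theta_n=n^{-(d-1)D^2}\|M_n\|_{\rm op}=\|A\|_{\rm op}^{1/\ell}$, which is bounded above and below. The spectral gap in Lemma 12 and the bound on $\operatorname{tr}A^2$ give
$$\frac{\dim S_n}{n^\delta}=\theta_n^N\big(1+O(\exp(-cN))\big),$$
uniformly for large $n$. For every large $N$ the left side converges to $B/\delta!$. Taking $N$-th roots and letting $N\to\infty$ shows that $\limsup\theta_n=\liminf\theta_n$. With $\theta$ the common value, $B=\delta!\,\theta^N(1+O(\exp(-cN)))$. ∎

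**6.3 Example: $D=d=2$.** Let $i\le j\le n/2$. The weight space of $\operatorname{Sym}^n(\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2)$ with weights $(n-i,i)$ and $(n-j,j)$ on the two bonds has dimension
$$\sum_{s=0}^i(s+1)(i-s+1)(j-s+1)(n-i-j+s+1).$$
Taking first differences in $j$ and in $i$ gives
$$M_n\big((n-i,i),(n-j,j)\big)=\binom{i+2}2(n-2j+1).$$
So the ring of $N$ qubits with bond dimension two has degree $(4N)!\,\theta^N(1+O(\exp(-cN)))$. Here $\theta$ is the largest eigenvalue of the integral operator $\mathcal K$ on $L^2[0,\frac12]$ with kernel
$$\mathcal K(x,y)=\tfrac12\min(x,y)^2\,\big(1-2\max(x,y)\big).$$
This operator is positive semidefinite, with $\operatorname{tr}\mathcal K^2=1/107520$ and $\operatorname{tr}\mathcal K^3=1/40550400$. Hence $0.00265<\theta<0.00292$.

The kernel can be tested on a tensor train, where $S=R$. The leading coefficients of $\dim\mathbb S_\lambda\mathbb C^3$ and $\dim\mathbb S_\lambda\mathbb C^2$ are $f_3(x)=x(1-x)(1-2x)/2$ and $f_2(x)=1-2x$. For local dimensions $(3,2,2,2)$ and bond dimension two we obtain the degree $13!\,\langle f_3,\mathcal K^2f_2\rangle=276$, in agreement with [RS26, §7.1].
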